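# Generic singularities of exceptional nilpotent orbit closures, up to isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Juteau, Levy and Sommers classified the generic singularities of nilpotent orbit closures in the exceptional Lie algebras, but determined ten cases in $E_8$ only up to normalization. We prove that in all ten cases every branch is normal. We also compute the coordinate rings of the six reducible slices whose gluing was undetermined. As a result, every slice of a minimal degeneration in an exceptional Lie algebra is known up to algebraic isomorphism. The new arguments use no computer calculation.

## 1. Known and new results

Let $\mathfrak g$ be a complex simple Lie algebra with adjoint group $G$. Let $\mathcal O>\mathcal O'$ be adjacent nilpotent orbits, that is, a minimal degeneration. Choose an $\mathfrak{sl}_2$-subalgebra $\mathfrak s=\langle e,h,f\rangle$ with $e\in\mathcal O'$, and let $C$ be its centralizer in $G$. Put
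$$X=(e+\mathfrak g^f)\cap\overline{\mathcal O},\qquad R=\mathbb C[X],$$
and let $\widetilde R$ be the normalization of $R$. We call the irreducible components of $X$ its *branches*.

Kraft and Procesi [KP] determined these singularities in the classical types. Fu, Juteau, Levy and Sommers [FJLS1, Theorem 1.2] treated the exceptional types. Their theorem has three limitations.

1. Ten surfaces in $E_8$ are determined only up to normalization.
2. The labels $3C_2,3C_3,3C_5,4G_2,5G_2,10G_2$ denote unions of pairwise transversal branches. This does not determine the variety.
3. Four cases, $\mu,\tau,a_2/\mathfrak S_2,\chi$, are stated only up to smooth equivalence.

The sequel [FJLS2] proves the statements about $\mu$ and $a_2/\mathfrak S_2$, completing the classification "up to normalization". Juteau, Levy and Sommers [JLS, §1.3] expect the unresolved branches between special orbits to be normal. I know of no later progress on (1) or (2).

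Normality in (1) is not automatic, since $\mu$ is a non-normal slice with normalization $A_3$. Moreover, in four of the ten cases $\overline{\mathcal O}$ is known to be non-normal [FJLS1, §10.2].

**Theorem A.** *In each of the ten unresolved cases in $E_8$, every branch of $X$ is normal. The slices are as follows.*

| $\mathcal O$ | $\mathcal O'$ | $X$ | label with symmetry |
|---|---|---|---|
| $E_7(a_2)$ | $D_7(a_1)$ | $A_5$ | $B_3$ |
| $A_7$, $\ E_6(a_1)+A_1$ | $D_7(a_2)$ | $A_2$ | $A_2^+$ |
| $E_7(a_3)$ | $E_6(a_1)+A_1$ | $A_4$ | $A_4^+$ |
| $D_7(a_2)$, $\ D_6$ | $D_5+A_2$ | $A_3$ | $C_2$ |
| $E_6+A_1$ | $E_8(b_6)$ | $D_4$ | $G_2$ |
| $E_8(b_5)$, $\ D_7$ | $E_8(a_6)$ | $D_4$ | $G_2$ |
| $E_7(a_1)$ | $E_8(b_5)$ | three copies of $D_6$ | $3C_5$ |

To describe the gluing, define
$$K^{(n)}=\mathbb C[a,b,c]/(c^2-ab^2+a^n),\qquad \deg(a,b,c)=(4,\,2n-2,\,2n),$$
$$K=\mathbb C[u,v,w]/(w^2-u^3-v^3),\qquad \deg(u,v,w)=(4,4,6).$$
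These are the Kleinian singularities $D_{n+1}$ (with $D_3=A_3$) and $D_4$.

Let $\rho$ and $\varepsilon$ be the reflection and sign representations of $\mathfrak S_3$. This group acts on $K$ with $K_4=\rho$ and $K_6=\varepsilon$, and $u,v$ are eigenvectors for the 3-cycles. We write irreducible $\mathfrak S_N$-modules as partitions, with $[N]$ trivial.

**Theorem B.**

*(i) Let $n=2,3,5$, and let $X$ be the slice $3C_n$ for $(A_4,D_4(a_1))$ in $E_6$, $(D_6(a_1),E_7(a_5))$ in $E_7$, or $(E_7(a_1),E_8(b_5))$ in $E_8$, respectively. Then*
$$R\cong\Big\{(F_1,F_2,F_3)\in (K^{(n)})^3:\ F_1(0)=F_2(0)=F_3(0),\ \ \sum_i\frac{\partial F_i}{\partial b}(0)=0\Big\}.$$

*(ii) For the three slices below, $\widetilde R=\operatorname{Ind}_H^{\mathfrak S_N}K$, where $H$ acts through its quotient $\mathfrak S_3$. We have $R_0=\mathbb C$, $R_d=\widetilde R_d$ for $d\ge8$, and:*

| slice | degeneration | $N$ | $H$ | $R_4$ | $R_6$ |
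|---|---|---|---|---|---|
| $4G_2$ | $(C_3,F_4(a_3))$ | 4 | $\mathfrak S_3$ | $[3,1]+[2,2]$ | $\widetilde R_6$ |
| $10G_2$ | $(D_6(a_1),E_8(a_7))$ | 5 | $\mathfrak S_3\times\mathfrak S_2$ | $[4,1]+[3,2]$ | $\widetilde R_6$ |
| $5G_2$ | $(A_6,E_8(a_7))$ | 5 | $\mathfrak S_4$ | $[3,2]$ | $[2,1^3]$ |

*This determines $R$, since $\widetilde R_4$ and $\widetilde R_6$ are multiplicity-free.*

In particular, none of these six slices is seminormal. The codimension of $R$ in its seminormalization $\mathbb C\oplus\widetilde R_{>0}$ is $1$ for $3C_n$, and is $3,11,6$ for $4G_2,10G_2,5G_2$.

Section 7 removes limitation (3) by a standard rigidity argument, for which I claim no originality. The other reducible slices, $2A_1,3A_1,2a_2,2g_2$, are described explicitly in [FJLS1, §3.2]. Together with the graphs in [FJLS1, §13], this gives the following.

**Corollary.** *Every slice of a minimal degeneration in an exceptional Lie algebra is determined up to algebraic isomorphism. The only non-normal branches are the varieties $m,m',\mu$ of [FJLS1], so the expectation of [JLS] holds. In $E_8$, the closure $\overline{\mathcal O}$ fails to be normal in codimension two exactly for*
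$$\begin{gathered}E_7(a_1),\ E_7(a_2),\ D_7(a_1),\ E_7(a_4),\ D_6(a_1),\ A_6,\ E_7(a_5),\ D_6(a_2),\\ E_6(a_3)+A_1,\ A_5+A_1,\ D_5(a_1)+A_2,\ A_3+A_2,\ A_3+A_1.\end{gathered}$$

We do not decide the normality of entire orbit closures.

**Results used from [FJLS1, Theorem 1.2, §§6.2, 7–10].**

- The number of branches and their normalizations are as stated above, and $C$ permutes the branches transitively.
- For the labels $3C_3$ and $3C_5$, we have $C=\mathfrak S_3$. The stabilizer of a branch acts on $K^{(n)}$ by $(a,b,c)\mapsto(a,-b,-c)$.
- For the labels $G_2$ and $kG_2$, the stabilizer of a branch acts on $K$ through a surjection onto $\mathfrak S_3$. In Theorem B(ii), $C=\mathfrak S_N$ and this stabilizer is $H$.
- The branches of $3C_2,3C_3,4G_2,5G_2,10G_2$ are normal.

We also use standard branching rules and $\mathfrak{sl}_2$-decompositions; see [La, LT].

## 2. Tools

### The cotangent Lie algebra

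Let $\mathfrak g^e(j)$ be the $j$-eigenspace of $\operatorname{ad}h$ in $\mathfrak g^e$, and let $\kappa$ be the Killing form. For $z\in\mathfrak g^e$, define $\hat z\in R$ by $\hat z(e+y)=\kappa(z,y)$. These functions generate $R$. The ring $R$ is graded, with $\deg\hat z=j+2$ for $z\in\mathfrak g^e(j)$. Write $R_+=R_{>0}$.

We use the standard transverse Poisson structure [GG, Pr]. It gives $R$ a $C$-invariant bracket of degree $-2$, nondegenerate on the smooth variety $X\setminus\{e\}$, such that
$$\{\hat y,\hat z\}\equiv\widehat{[y,z]}\pmod{R_+^2}.\tag{1}$$
For $z\in\mathfrak g^e(0)$, the function $\hat z$ is the Hamiltonian of the action of $z$. If $e$ is distinguished, then $R_+^2$ starts in degree at least $8$, so (1) is an equality for $y,z\in\mathfrak g^e(2)$.

**Lemma 1.** *The space $\mathfrak k=\{z\in\mathfrak g^e:\hat z\in R_+^2\}$ is a graded $C$-stable ideal of $\mathfrak g^e$, and $\mathfrak g^e/\mathfrak k\cong R_+/R_+^2$.*

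*Proof.* We have $\{R_+,R_+\}\subset R_+$, hence $\{R_+,R_+^2\}\subset R_+^2$. Now apply (1). ∎

A *generator* will mean a homogeneous element of $R_+\setminus R_+^2$. A reductive subgroup of $C$ that acts trivially on $\mathfrak g^e/\mathfrak k$ acts trivially on $X$.

Our method is as follows. If $R$ misses an element of low degree in $\widetilde R$, then certain $\hat z$ vanish. The ideal generated by these $z$ lies in $\mathfrak k$, and too few generators remain to separate the points of $X$.

### Coordinates on a branch

Let $Y$ be a two-dimensional branch with stabilizer $H\subset C$. Its normalization $\mathbb C^2/\Gamma\to Y$ is bijective and is an isomorphism away from the origin.

**Lemma 2** (compare [FJLS1, Remark 3.2]). *There are homogeneous coordinates $x,y$ on $\mathbb C^2$, with $\deg x+\deg y=2$, in which the bracket is a nonzero multiple of the standard one and $H$ acts through $N_{SL_2}(\Gamma)/\Gamma$. If $\Gamma$ is nonabelian, then $\deg x=\deg y=1$.*

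*Proof.* The universal cover of $Y\setminus\{e\}$ is $\mathbb C^2\setminus\{0\}$. The lifts of $\mathbb C^*\times H$ form a reductive group acting on $\mathbb C^2$, with a central torus contracting to $0$. Let $\mathfrak m$ be the ideal of $0$. A stable complement to $\mathfrak m^2$ in $\mathfrak m$ linearizes the action.

The symplectic form has degree $2$ and vanishes nowhere, so it is a constant multiple of $dx\wedge dy$. The last claim is Schur's lemma. ∎

Thus the gradings on $K^{(3)},K^{(5)},K$ are the ones stated in §1. Moreover, $\{a,b\}$ and $\{u,v\}$ are nonzero multiples of $c$ and $w$.

### Facts about $\mathfrak{sl}_2$

Let $V_k$ be the simple module of highest weight $k$, with highest weight vector $v_k$.

**(S1)** A nonzero module map $V_j\otimes V_k\to V_{j+k}$ is nonzero on $v_j\otimes v_k$.

**(S2)** Let $e'$ be the raising operator on $V_k$, and $e''$ the raising operator on a module $M$. Choose $x_0=v_k,x_1,\dots,x_k$ of decreasing weights with $e'x_i=x_{i-1}$. Then $y\mapsto\sum_i(-1)^ix_i\otimes(e'')^iy$ is an isomorphism
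$$\ker\big((e'')^{k+1}|_M\big)\ \longrightarrow\ (V_k\otimes M)^{e'+e''}.$$
It raises weights by $k$ and commutes with every operator on $M$ that commutes with $e''$.

**(S3)** (Dynkin [Dy].) For $n=5,9,13$, a subalgebra of $\mathfrak{sl}_n$ containing a principal $\mathfrak{sl}_2$ is that $\mathfrak{sl}_2$, or $\mathfrak{so}_n=V_2+V_6+\cdots$, or $\mathfrak{sl}_n$.

**(S4)** Suppose an $\mathfrak{sl}_2$-subalgebra has zero centralizer in a semisimple Lie algebra. Let $\mathfrak a$ be a subalgebra containing it and generated by full isotypic components. Then $\mathfrak a$ is semisimple, and each simple ideal of $\mathfrak a$ contains a copy of $V_2$.

To see (S4), note that $\mathfrak a$ is stable under a compact conjugation preserving the $\mathfrak{sl}_2$, so it is reductive. Since the centralizer is zero, $\mathfrak a$ has no centre and the $\mathfrak{sl}_2$ projects nontrivially to every simple ideal.

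## 3. The six cases of type $A$

Here $X$ is irreducible and $e$ is distinguished in a maximal Levi subalgebra $\mathfrak l$ of $E_8$. The centre $T\cong\mathbb C^*$ of the Levi subgroup $L$ lies in $C$ and defines a grading $\mathfrak g=\bigoplus\mathfrak g_j$.

| $\mathfrak l$ | $\dim\mathfrak g_1,\dim\mathfrak g_2,\dots$ | $\mathfrak g_3$ as an $\mathfrak s$-module |
|---|---|---|
| $D_7$ | $64,14$ | $0$ |
| $E_6+A_1$ | $54,27,2$ | $V_1$ |
| $D_5+A_2$ | $48,30,16,3$ | $V_4+V_{10}$ |

Write $\widetilde R=\mathbb C[p,q,r]/(pq-r^n)$, where $p=x^n$, $q=y^n$, $r=xy$.

The Bala–Carter labels show that $\mathcal O$ does not meet $\mathfrak l$ in any of the six cases. Hence $T$ acts nontrivially on $X$. By Lemma 2 we may assume that $p,q,r$ have $T$-weights $k,-k,0$ with $k\ge1$. The Hamiltonian of $T$ is a nonzero invariant of degree $2$, so $r\in R$.

Some element of $C$ inverts $T$. Indeed, a representative of $-1\in W(E_8)$ normalizes $L$, inverts $T$, and sends $h$ to $-h$. Since $-h$ is $L$-conjugate to $h$, we can correct this representative by an element of $L$ so that it fixes the triple. The resulting element exchanges $\mathbb Cp$ and $\mathbb Cq$. So $\deg p=n$, and it suffices to prove $p\in R$.

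Suppose $p\notin R$. Every homogeneous $T$-eigenvector in $\widetilde R$ is a multiple of a monomial, so $R$ has a minimal generating set of monomials. One of them must separate the points $(p,q,r)=(\pm1,0,0)$. It is therefore $p^i$ with $i$ odd and $i\ge3$.

Its $T$-weight $ik$ is at most $4$, so $i=3$ and $k=1$. Hence $\mathfrak g_3$ contains an element of $\mathfrak g^e(3n-2)\setminus\mathfrak k$. The table excludes this for $\mathfrak l=D_7$, and also for $\mathfrak l=E_6+A_1$, where $n=5$.

For $\mathfrak l=D_5+A_2$ we have $n=4$, so $v_{10}\in\mathfrak g_3$ is not in $\mathfrak k$. Now consider $v_4\in\mathfrak g_3$. The function $\hat v_4$ has $T$-weight $3$ and degree $6$, whereas nonzero functions of $T$-weight $3$ have degree at least $12$. So $v_4\in\mathfrak k$.

The $D_5$-component $e_1$ of $e$ is regular in $\mathfrak{so}_9$, and $\mathfrak g_3$ is the irreducible spin module of $\mathfrak{so}_9$. By (S3), the principal $\mathfrak{sl}_2$ and the matrix power $e_1^3$ generate $\mathfrak{so}_9$. Hence the copy of $V_6$ containing $e_1^3$ does not preserve $V_4\subset\mathfrak g_3$. By (S1), $[e_1^3,v_4]$ is a nonzero multiple of $v_{10}$. Thus $v_{10}\in\mathfrak k$, a contradiction. ∎

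## 4. The three cases of type $D_4$

Here $\widetilde R=K$ and $C=\mathfrak S_3$. An element $s\in C$ of order $3$ acts nontrivially on $X$. If $R_4\ne0$, then $R_4=K_4$ by irreducibility, so $R$ contains $u$, $v$ and $\{u,v\}$, and $R=K$.

**Assume therefore that $R_4=0$**, so that $\mathfrak g^e(2)\subset\mathfrak k$. We derive a contradiction.

Below we use that a distinguished orbit in $E_7$ or $E_8$ is determined by $\dim\mathfrak g^e$.

### 4.1. The orbit $E_8(b_6)$

Use the $\mathbb Z/3$-grading
$$\mathfrak g=(\mathfrak e_6\oplus\mathfrak{sl}_3)\oplus(J\otimes\mathbb C^3)\oplus(J\otimes\mathbb C^3)^*,\qquad\dim J=27,$$
and let $s$ be the element defining it. Take $e=e_1+e_2$, with $e_1$ of type $E_6(a_1)$ and $e_2$ regular. Under the subalgebra $\mathfrak s_1\cong\mathfrak{sl}_2$ through $e_1$,
$$\mathfrak e_6=V_2+V_4+V_6+V_8+2V_{10}+V_{14}+V_{16},\qquad J=V_4+V_8+V_{12}.$$
So $e$ is distinguished with $\dim\mathfrak g^e=28$, and has type $E_8(b_6)$.

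Let $z$ be a highest weight vector of $V_4\subset\mathfrak e_6$. The algebra $\mathfrak a$ generated by $\mathfrak s_1$ and $z$ is simple by (S4).

We claim that $\mathfrak a$ acts irreducibly on $J$. Otherwise one of the three summands of $J$ is an $\mathfrak a$-submodule. Since $V_4\subset\mathfrak a$ and $\dim\mathfrak a\le78$, (S3) forces this summand to be $V_4$ and $\mathfrak a=\mathfrak{sl}_5$. Its complement has dimension $22$ and no trivial summand. But the nontrivial simple $\mathfrak{sl}_5$-modules of dimension at most $22$ have dimension $5$, $10$ or $15$. This proves the claim.

So neither $V_4$ nor $V_4+V_8$ is $\mathfrak a$-stable in $J$. By (S1), the vectors $v_4,zv_4,z^2v_4$ form a basis of $\ker e_1$ in $J$. Choose $y\in V_4\subset J$ of weight $0$ with $e_1^2y=v_4$. The nine vectors $e_1^iz^jy$, $0\le i,j\le2$, then form a basis of $\ker e_1^3$.

By (S2), $(J\otimes\mathbb C^3)^e$ is generated under $e_1$ and $z$ by a vector of weight $2$, so it lies in $\mathfrak k$. The same holds for the dual summand. Hence $s$ acts trivially on $\mathfrak g^e/\mathfrak k$, a contradiction. ∎

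### 4.2. The orbit $E_8(a_6)$

This argument covers both choices of $\mathcal O$. Let $s$ define the grading
$$\mathfrak g=\mathfrak{sl}_9\oplus\Lambda^3E\oplus\Lambda^3E^*,\qquad E=\mathbb C^9,$$
and take $e$ regular in $\mathfrak{sl}_9$. Its centralizer in $\mathfrak{sl}_9$ is spanned by the matrix powers $e,e^2,\dots,e^8$, and
$$\Lambda^3E=V_2+2V_6+V_8+V_{10}+V_{12}+V_{14}+V_{18}.$$
So $e$ is distinguished with $\dim\mathfrak g^e=24$, and has type $E_8(a_6)$.

**Step 1: $[\mathfrak g^e(2),\mathfrak g^e(2)]=\mathfrak g^e(4)=\mathbb Ce^2$.**

Otherwise $\mathfrak g^e(2)$ is abelian. By (S1), and since $\mathfrak g$ contains no $V_0$, the $V_2$-isotypic component is then a subalgebra. By (S4) it is $\mathfrak{sl}_2^{\oplus3}$, with $\mathfrak s$ diagonal. The element $s$ fixes $\mathfrak s$ and acts nontrivially on this subalgebra, so it permutes the three factors cyclically.

The $18$-eigenspace of $h$ on $\mathfrak g$ has dimension $2$. Hence its weights for $\mathfrak{sl}_2^{\oplus3}$ are fixed by $s$, and equal $(6,6,6)$. A module with this weight has dimension at least $7^3>248$, which is impossible.

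**Step 2: the action of $e^2$ and $e^3$.**

Identify $E=\mathbb C[t]/(t^9)$, with $e$ acting as $t$. Dividing alternating polynomials by the Vandermonde determinant gives the standard identification
$$\Lambda^3E=\mathbb C[t_1,t_2,t_3]^{\mathfrak S_3}/(h_7,h_8,h_9).$$
Here the $h_k$ are the complete symmetric polynomials, and $e^k$ acts as the power sum $p_k$.

Put $\alpha=p_2/2$ and $\beta=p_3/3$. Modulo $p_1$ we have $\sum_k h_k\zeta^k=(1-\alpha\zeta^2-\beta\zeta^3)^{-1}$. Therefore
$$B:=\Lambda^3E/e\Lambda^3E=\mathbb C[\alpha,\beta]/(\alpha^2\beta,\ \alpha^4+3\alpha\beta^2,\ \beta^3).$$
This algebra has basis $1,\alpha,\beta,\alpha^2,\alpha\beta,\alpha^3,\beta^2,\alpha^4$, and
$$\ker\alpha=\langle\alpha\beta,\ \alpha^3+3\beta^2,\ \alpha^4\rangle,\qquad \ker\alpha\cap\ker\beta=\langle\alpha^3+3\beta^2,\ \alpha^4\rangle.$$

The space $M=(\Lambda^3E^*)^e$ is dual to $B$, with polynomial degree $k$ corresponding to weight $18-2k$. Hence
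$$M/e^2M\text{ has weights }2,6,8,\qquad M/(e^2M+e^3M)\text{ has weights }2,6.\tag{2}$$
The same holds for $M=(\Lambda^3E)^e$.

**Step 3: the contradiction.**

Call an element *moving* if it is an $s$-eigenvector with eigenvalue different from $1$.

By Step 1, $e^2\in\mathfrak k$ and $R_6=0$. So $R_+^2$ starts in degree at least $16$. By (2), moving generators have degree $8$ or $10$.

There is a moving generator of degree $8$. Otherwise (2) would put both spaces $M$ inside $\mathfrak k$, and $s$ would act trivially. Since $R$ is $\mathfrak S_3$-stable, it follows that $u^2,v^2\in R$.

If $uv\in R$, then $\{uv,u^2\}$, a nonzero multiple of $u^2w$, is a moving generator of degree $14$. So $uv\notin R$, and hence $e^3\in\mathfrak k$. By (2), all moving generators have degree $8$.

Since $K_{10}=\langle uw,vw\rangle$ has no $s$-invariants, $R_{10}=0$. So $R_+^2$ vanishes in degree $18$, and $R$ has no moving element of degree $12$ or $18$.

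Any $g\in R_{12}$ thus has the form $\lambda u^3+\lambda'v^3$. Up to nonzero constants, its brackets with $v^2$ and $u^2$ are $\lambda u^2vw$ and $\lambda'uv^2w$. These are moving of degree $18$ unless they vanish, so $g=0$.

Invariant generators come from $\mathfrak{sl}_9^e$ and have degree at most $18$. So $R$ is generated in degrees $8,14,16,18$. Every element of $K$ in these degrees takes the same value at $(u,v,w)=(1,-1,0)$ and at $(-1,1,0)$. This contradicts the injectivity of the normalization map. ∎

## 5. The slices $3C_n$

Write $Y_1,Y_2,Y_3$ for the branches. A subscript $i$ on a function denotes that function on the normalization of $Y_i$, extended by zero.

### 5.1. The centralizer for $n=3,5$

Use the Tits decomposition
$$\mathfrak g=\mathfrak d\oplus\mathfrak g_2\oplus(J_0\otimes\mathbf 7),$$
where $\mathfrak g_2$ now denotes the exceptional algebra. For $n=3$ we take $\mathfrak d=\mathfrak{sp}_6$ and $\dim J_0=14$. For $n=5$ we take $\mathfrak d=\mathfrak f_4$ and $\dim J_0=26$.

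Let $e=e'+e''$, with $e'$ regular in $\mathfrak d$ and $e''$ subregular in $\mathfrak g_2$. Then $J_0=V_{2n-2}+V_{4n-4}$. The triple through $e''$ has centralizer $\mathfrak S_3$ in $G_2$, and
$$\mathfrak g_2=V_2\otimes(1+\rho)+V_4\otimes\varepsilon,\qquad \mathbf 7=V_2\otimes\rho+V_0\otimes\varepsilon.$$
By (S2), $(V_k\otimes\mathbf 7)^e\cong\mathbf 7$ for $k=2n-2,\,4n-4$, with weights raised by $k$. The constituents of $\mathfrak g^e$ therefore have the following weights.

| | trivial | $\varepsilon$ | $\rho$ |
|---|---|---|---|
| $n=3$ | $2,2,6,10$ | $4,4,8$ | $2;\ \ 2,\mathbf 4,\mathbf 6;\ \ 6,\mathbf 8,\mathbf{10}$ |
| $n=5$ | $2,2,10,14,22$ | $4,8,16$ | $2;\ \ 6,\mathbf 8,\mathbf{10};\ \ 14,\mathbf{16},\mathbf{18}$ |

So $e$ is distinguished with $\dim\mathfrak g^e=21$ or $22$. It has type $E_7(a_5)$ or $E_8(b_5)$, and the above $\mathfrak S_3$ is $C$.

Since $\operatorname{ad}e'=-\operatorname{ad}e''$ on $\mathfrak g^e$, the bold constituents lie in $[e',\mathfrak g^e]$. Let $\rho_0$ be the copy of $\rho$ in $\mathfrak g_2^{e''}(2)$.

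**Lemma 3.** *The image of $\rho_0$ in $R_4$ is nonzero.*

*Proof.* The Levi subalgebra $\mathfrak g_2(0)$ is $\mathfrak{gl}_2$. Under its derived algebra, $\mathfrak g_2(2)$ is the space of binary cubics in $\xi,\eta$. We may take $e''=\xi^3+\eta^3$, so that $\rho_0=\langle\xi^2\eta,\xi\eta^2\rangle$.

The bracket into $\mathfrak g_2(4)$ is the invariant symplectic form on cubics, which is nonzero on $\rho_0$. The action $\mathfrak g_2(2)\otimes\mathbf 7(-2)\to\mathbf 7(0)$ is partial differentiation, and the partial derivatives of $\rho_0$ span all quadrics.

Hence the ideal generated by $\rho_0$ contains $\mathfrak g^e(j)$ whenever $4\mid j$. If $\rho_0\subset\mathfrak k$, then $R$ lives in degrees divisible by $4$. This is impossible, because $\widetilde R/R$ is finite-dimensional and $\deg(a^jc)\equiv2\pmod4$ for all $j$. ∎

Choose the coordinates so that a 3-cycle $s$ permutes their subscripts. Then
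$$\langle a_i\rangle=1+\rho_a,\qquad\langle b_i\rangle=\varepsilon+\rho_b,\qquad\langle c_i\rangle\cong\varepsilon+\rho,$$
where $\rho_a$ and $\rho_b$ are the planes with coefficient sum zero.

**Lemma 4.** *Theorem B(i) holds if $R$ contains $a_1,a_2,a_3$ and $\rho_b$.*

*Proof.* The ring $R$ contains $\{a_1,b_1-b_2\}$, hence $c_1$. It also contains $b_1^2=(b_1-b_2)(b_1-b_3)$. So $R$ surjects onto each factor of $\widetilde R$ and contains its ideal $(a_i,c_i,b_i^2)$.

It remains to exclude $b_1+b_2+b_3$. This element has type $\varepsilon$ and does not lie in $(\widetilde R_{>0})^2$, so it would be a generator. But $\mathfrak g^e(2n-4)$ does not contain $\varepsilon$. ∎

### 5.2. The case $n=5$

Here $\widetilde R_4=\langle a_i\rangle$, so Lemma 3 gives $\rho_a\subset R$. Hence $a_1^2=(a_1-a_2)(a_1-a_3)\in R$, and likewise $a_2^2,a_3^2\in R$.

The transposition $\sigma$ stabilizing $Y_1$ exchanges its points $(a,b,c)=(0,\pm1,0)$. They are separated by some homogeneous $\hat z$ with $\sigma z=-z$. On the $b$-axis this function is a nonzero multiple of an odd power of $b$, so its degree is $8$ modulo $16$. By the table, its degree is at most $20$.

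Thus $z\in\mathfrak g^e(6)\cong\rho$, and $\hat z$ is nonzero in $\widetilde R_8/\langle a_i^2\rangle\cong\langle b_i\rangle$. It follows that $\rho_b\subset R$.

Now $\{a_1-a_2,\,b_1-b_3\}$ is a nonzero multiple of $c_1$. So all $c_i$ lie in $R$, and every branch is normal. **This completes the proof of Theorem A.**

Since $\widetilde R_6=0$, the $c_i$ are independent modulo $R_+^2$. As $\dim\mathfrak g^e(8)=3$, the bold constituent of weight $8$ is not in $\mathfrak k$. Hence $e'\notin\mathfrak k$. The invariant $\widehat{e'}$ is therefore a nonzero multiple of $a_1+a_2+a_3$, and Lemma 4 applies.

### 5.3. The case $n=3$

The branches are normal, so $R_4$ surjects onto $\langle a,b\rangle$ on each branch. By the table, $R_4$ does not contain $\varepsilon$.

Suppose first that $\widehat{e'}\ne0$, so it is a multiple of $\sum a_i$. Since $[e',\rho_0]=0$, the image of $\rho_0$ Poisson-commutes with $\sum a_i$. By Lemma 3 this image is $\rho_a$. Surjectivity then gives $\rho_b\subset R$, and Lemma 4 applies.

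Now suppose $\widehat{e'}=0$. We show that $R$ is a domain, contradicting the existence of three branches.

The equation $\kappa(x,x)=0$ on $X$ gives $\hat e=0$. So $R_4$ has no invariants, and $R_4\subset\rho_a\oplus\rho_b$. The bold constituents lie in $\mathfrak k$, so generators of type $\rho$ have degree $4$ or $8$. In particular $R_6\subset\mathbb C\sum c_i$. Since $c_1\in\{\rho_a,\rho_b\}$, we must have $R_4\cong\rho$.

Let $P,Q\in R_4$ be $s$-eigenvectors with eigenvalues $\omega,\omega^{-1}$, and put $W=\{P,Q\}$. Let $\theta\in\widetilde R_0$ be an $s$-eigenvector with eigenvalue $\omega$. Then
$$\widetilde R=R'\oplus\theta R'\oplus\theta^{-1}R',\qquad R':=\mathbb C[P,Q]\oplus W\,\mathbb C[P,Q]\subset R.$$

*Degree 10.* We have $(R_+^2)_{10}=R'_{10}$, so $R_{10}/R'_{10}$ is zero or $\varepsilon$. The $s$-invariants of $\widetilde R_{10}/R'_{10}$ are spanned by $\theta QW$ and $\theta^{-1}PW$, and a transposition exchanges these two lines. Hence, for some $\lambda\neq0$,
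$$R_{10}\subset R'_{10}+\mathbb C\,(\theta Q+\lambda\theta^{-1}P)W.$$

*Degree 8.* Let $g=g_0+\theta g_1+\theta^{-1}g_2\in R_8$, where the $g_j$ are quadrics in $P,Q$. Both $\{P,g\}=W\partial_Qg$ and $\{Q,g\}=-W\partial_Pg$ lie in $R_{10}$. So for $\partial=\partial_P,\partial_Q$, the pair $(\partial g_1,\partial g_2)$ is a scalar multiple of $(Q,\lambda P)$. This forces $g_1\in\mathbb CQ^2$ and $g_2\in\mathbb CP^2$, and then $g_1=g_2=0$. Thus $R_8=R'_8$, and $s$ acts trivially on $R_+/R_+^2$ in degrees above $4$.

*The relation.* The element $W^2$ is a cubic in $P,Q$ with coefficients in $\widetilde R_0$. Its partial derivatives are $2\{P,W\}$ and $-2\{Q,W\}$, which lie in $R_8=R'_8$. So $W^2\in\mathbb C[P,Q]$. Hence $R'$ is a Poisson subalgebra mapping isomorphically onto the ring of each branch.

*Higher degrees.* Suppose $d$ is minimal with $R_d\ne R'_d$, and choose an $s$-invariant $g\in R_d\setminus R'_d$. The brackets $\{P,g\}$ and $\{Q,g\}$ lie in nontrivial eigenspaces of $s$, so they lie in $R_+^2$. Products of degree $d+2$ have factors of degree at most $d-2$, so these brackets lie in $R'$.

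The $\theta^{\pm1}$-components of $g$ therefore Poisson-commute with $P$ and $Q$. Since $P,Q$ are generically local coordinates and $d>0$, these components vanish. This contradicts $g\notin R'$.

So $R=R'$ is a domain, which is the required contradiction.

### 5.4. The case $n=2$

Here $e$ is distinguished in a Levi subalgebra $D_4\subset E_6$, with two-dimensional centre $\mathfrak t=\mathfrak g^e(0)$. It lies in three Levi subalgebras of type $D_5$, the centralizers of three distinct lines $\mathfrak t_i\subset\mathfrak t$.

In each of them, the slice from $[5,3,1,1]$ to $[5,5]$ is a surface contained in $X$ (compare [FJLS1, §8.2]). The orbit $A_4$ does not meet the Levi subalgebra $D_4$. So these surfaces are the three branches, and $\mathfrak t$ acts on $Y_i$ with kernel exactly $\mathfrak t_i$.

Write $K^{(2)}=\mathbb C[p,q,b]/(pq-b^4)$, with $p,q$ torus eigenvectors. For $z\in\mathfrak t$ we have $\hat z=\sum_i\eta_i(z)b_i$, where $\eta_i\in\mathfrak t^*$ has kernel $\mathfrak t_i$. After rescaling the $b_i$, we may assume $\sum\eta_i=0$. Then $R_2$ is the plane with coefficient sum zero, and $b_i^2\in R$ as before.

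Since $Y_i$ is normal, its functions $p,q$ extend to $\mathfrak t$-eigenvectors in $R$. Their weights are nonzero multiples of $\eta_i$, so these extensions vanish on the other two branches. Hence $R$ contains each ideal $(p_i,q_i,b_i^2)$. This completes the proof of Theorem B(i). ∎

## 6. The slices $4G_2$, $10G_2$ and $5G_2$

Let $e$ have type $F_4(a_3)$, with $N=4$, or type $E_8(a_7)$, with $N=5$. Then $C=\mathfrak S_N$, and [La] gives
$$\dim\mathfrak g^e(2)=\tbinom N2,\qquad\dim\mathfrak g^e(4)=\tbinom N3.$$
By the tables in [So], the fixed algebra of a transposition $(ij)$ is $\mathfrak a_{ij}\oplus\mathfrak{sp}_6$ or $\mathfrak a_{ij}\oplus\mathfrak e_7$, with $\mathfrak a_{ij}\cong\mathfrak{sl}_2$. The transposition is the nontrivial central element of the corresponding $SL_2$.

Let $t_{ij}$ be the component of $e$ in $\mathfrak a_{ij}$. It is nonzero because $e$ is distinguished, and it commutes with every $(ij)$-invariant element of $\mathfrak g^e$. In particular, the infinitesimal braid relations of Kohno and Drinfeld hold for distinct indices:
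$$[t_{ij},t_{kl}]=0,\qquad[t_{ij},\,t_{ik}+t_{jk}]=0.\tag{3}$$

**Lemma 5.** *The $t_{ij}$ form a basis of $\mathfrak g^e(2)$. Hence $\mathfrak g^e(2)\cong[N]+[N-1,1]+[N-2,2]$.*

*Proof.* Choose a $C$-stable compact form $\mathfrak u$ of $\mathfrak g$ containing a compact form $\mathfrak{su}_2$ of $\mathfrak s$. The Euclidean space $\operatorname{Hom}_{\mathfrak{su}_2}(\mathfrak{su}_2,\mathfrak u)$ has complexification $\mathfrak g^e(2)$. The element $t_{ij}$ corresponds to the projection $\varphi_{ij}$ of the inclusion $\iota$ onto $\mathfrak a_{ij}$.

For disjoint pairs, $\mathfrak a_{ij}$ and $\mathfrak a_{kl}$ are distinct simple ideals of the common fixed algebra. So they commute and are orthogonal.

Up to scale, the Gram matrix of the $\varphi_{ij}$ therefore has entries $1,\gamma,0$ for equal, overlapping and disjoint pairs. Its eigenvalues on $[N]$, $[N-1,1]$, $[N-2,2]$ are
$$1+2(N-2)\gamma,\qquad1+(N-4)\gamma,\qquad1-2\gamma.$$
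The first is positive because $\langle\sum\varphi_{ij},\iota\rangle>0$. This makes the second positive too.

If the third vanished, then $\varphi_{12}+\varphi_{34}=\varphi_{13}+\varphi_{24}$. Both sides are Lie algebra homomorphisms. Integrating them and evaluating at $-1\in SU_2$ would give $(12)(34)=(13)(24)$, which is false. ∎

Choose a nonzero $\ell_{12}\in K_4$ fixed by $(12)$, and let $\ell_{13},\ell_{23}$ be its translates. These three elements sum to zero, and any two of them have nonzero bracket.

Since the branches are normal, a function in $R$ supported on one branch generates an ideal of that copy of $K$ which lies entirely in $R$.

### The slices $4G_2$ and $10G_2$

The branches $Y_I$ are indexed by the three-element subsets $I\subset\{1,\dots,N\}$. By equivariance there are constants $\lambda,\lambda'$ such that, on $Y_{123}$,
$$\hat t_{ij}=\lambda\ell_{ij},\qquad\hat t_{kl}=\lambda'\ell_{ij}\qquad(\{i,j,k\}=\{1,2,3\},\ l>3).$$
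If $N=5$, then $\hat t_{45}=0$ on $Y_{123}$.

We claim that $\lambda'=0$. For $N=5$ this follows from $[t_{14},t_{25}]=0$.

For $N=4$, the relation $[t_{14},t_{12}+t_{24}]=0$ gives $\lambda'(\lambda-\lambda')=0$. Suppose $\lambda=\lambda'$. Then $\hat t_{ij}=\hat t_{kl}$ for complementary pairs, so $\sigma=(12)(34)$ acts trivially on $R_4$.

Now $\mathfrak g^\sigma=\mathfrak{so}_9$, in which $e$ has Jordan type $[5,3,1]$ [So]. The $(-1)$-eigenspace of $\sigma$ is the spin module, which under $\mathfrak s$ is two copies of $V_3\otimes V_1$. By (S2), its $e$-invariants are generated from weight $2$ by the $\mathfrak{so}_3$-component of $e$. They therefore lie in $\mathfrak k$, and $\sigma$ acts trivially on $X$. But $\sigma$ moves the branches. This proves the claim.

By normality $\lambda\ne0$. So $\hat t_{ij}$ is nonzero on $Y_I$ exactly when $i,j\in I$.

A combination $\sum x_{ij}\hat t_{ij}$ vanishes precisely when the $x_{ij}$ agree on every triangle, that is, when they are all equal. Hence $R_4=[N-1,1]+[N-2,2]$.

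The functions $\{\hat t_{12},\hat t_{13}\}$ and $\hat t_{12}\hat t_{13}$ are supported on $Y_{123}$. With their $\mathfrak S_3$-translates they span $K_6$ and $K_8$, which generate the ideal $K_{\ge6}$. So $R_d=\widetilde R_d$ for $d\ge6$.

For $N=5$, the surjection $\mathfrak g^e(4)\to R_6$ is between spaces of dimension $10$. Therefore
$$\mathfrak g^e(4)\cong\operatorname{Ind}_{\mathfrak S_3\times\mathfrak S_2}^{\mathfrak S_5}(\varepsilon\otimes1)=[3,1,1]+[2,1^3].\tag{4}$$

### The slice $5G_2$

Let $Y_i$ be the branch whose stabilizer fixes $i$. We have
$$\widetilde R_4=[3,2]+[2,2,1],\qquad\widetilde R_6=[2,1^3]+[1^5].$$
Both $R_4$ and $R_6$ are nonzero by normality. Lemma 5 and (4) then give $R_4=[3,2]$ and $R_6=[2,1^3]$.

By equivariance, $\hat t_{ij}$ vanishes on $Y_i$ and $Y_j$. On $Y_5$, the functions
$$\hat t_{12}=\hat t_{34},\qquad\hat t_{13}=\hat t_{24},\qquad\hat t_{23}=\hat t_{14}$$
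are nonzero multiples of $\ell_{12},\ell_{13},\ell_{23}$. So $\hat t_{12}\hat t_{34}$ and its $\mathfrak S_4$-translates are supported on $Y_5$ and span $K_8$ there.

The space $R_6$ is an $\mathfrak S_5$-stable hyperplane in $\widetilde R_6$, so it contains a function supported on exactly $Y_4\cup Y_5$. Multiplying this function by $\hat t_{14}$ and $\hat t_{24}$ gives all of $K_{10}$, supported on $Y_5$.

Since $K_8$ and $K_{10}$ generate the ideal $K_{\ge8}$, we get $R_d=\widetilde R_d$ for $d\ge8$. This proves Theorem B(ii). ∎

## 7. From smooth equivalence to isomorphism

The following lemma is a form of the conjugacy of maximal reductive groups of automorphisms of a singularity; compare [HM].

**Lemma 6.** *Let $A,B$ be finitely generated nonnegatively graded $\mathbb C$-algebras with $A_0=B_0=\mathbb C$. If their completions at the vertices are isomorphic, then $A\cong B$.*

*Proof.* Identify the completions with a single ring $(\widehat A,\mathfrak m)$. Let $G_k$ be the stable image of $\operatorname{Aut}(\widehat A/\mathfrak m^l)$ in $\operatorname{Aut}(\widehat A/\mathfrak m^k)$ as $l\to\infty$. The $G_k$ are algebraic groups with inverse limit $\operatorname{Aut}\widehat A$. For $k\ge2$, the map $G_{k+1}\to G_k$ is surjective with unipotent kernel.

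The two gradings give compatible cocharacters $\lambda,\lambda'$ of all the $G_k$. After conjugating $\lambda'$, they lie in a common torus at level $k=2$.

Suppose they lie in a common torus of $G_k$. Its preimage in $G_{k+1}$ is connected and solvable. So conjugating $\lambda'$ by an element of the kernel puts them in a common torus of $G_{k+1}$.

The successive conjugations lift to $\operatorname{Aut}\widehat A$ and converge. We may thus assume that $\lambda$ and $\lambda'$ commute. Each finite-dimensional space $A_d$ is then $\lambda'$-stable, so it lies in $B$. By symmetry $A=B$. ∎

The varieties $\mu$, $\tau$, $a_2/\mathfrak S_2$ and $\chi$ are positively graded. Here $\chi$ means the affine chart $\operatorname{Spec}\mathbb C[A,B,C,G_0,\dots,G_5]$ of [FJLS1, §12.3], whose generators have degrees $2$ and $3$.

Each of these varieties is smoothly equivalent to the corresponding slice [FJLS1, FJLS2] and has the same dimension. The two germs are therefore analytically isomorphic [FJLS1, §2.1], and Lemma 6 gives an algebraic isomorphism. Together with Theorems A and B, this proves the Corollary. ∎

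**Remark.** De Graaf's computer-generated tables of $\mathfrak g^e/[\mathfrak g^e,\mathfrak g^e]$ [dG] suggested looking at generation in low weights. They agree with the generation statements proved in §§4–6, but the proofs do not use them.
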